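\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\myparagraph}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\eve}{\mathtt{E}}
\newcommand{\adam}{\mathtt{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\VB}{V_{\mathtt{b}}}
\newcommand{\val}{\mathit{val}}
\newcommand{\thresh}{\mathit{Th}}
\newcommand{\last}{\mathit{last}}

\title{Bids as Bets:\\ A Short Proof that Generalized Bidding Games\\ Are Equivalent to Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a generalized bidding game, two players move a token through a graph. Some vertices have an owner, and at the others the move is sold in a Richman auction. Asadi, Henzinger, Kafshdar Goharshady, Kebis, and Mallik proved that if every auction is between two successors, then the threshold budget exists and equals one minus the value of the stochastic game in which coin tosses replace the auctions. Their theorem covers reachability, safety, parity, mean-payoff, and discounted-sum specifications, and its proof consists of four separate arguments.

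We prove the whole theorem with one elementary argument. Reading a bid as a fair bet lets a single strategy be played in both games, and a short induction on the number of colors supplies such strategies to both players. The specification enters only through a coloring of finite paths, and two colors suffice for mean payoff and discounted sum. The proof uses no earlier result about bidding games, stochastic games, determinacy, or fixed points.
\end{abstract}

\section{Introduction}

In a game on a graph, Eve and Adam move a token along edges, and Eve wins if the infinite path that results satisfies her specification. Models differ in how the next move is chosen. In the \emph{generalized bidding games} of Asadi et al.~\cite{AHKKM26}, it is chosen by the owner of the current vertex or, at a bidding vertex, by the winner of an auction, who pays the winning bid to the other player. The budgets sum to $1$, and the quantity of interest is the \emph{threshold budget} above which Eve wins and below which Adam wins. In \emph{simple stochastic games} (SSG), a fair coin takes the place of the auction, and the quantity of interest is the \emph{value}, the probability of winning that Eve can guarantee.

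The main theorem of~\cite{AHKKM26} says that when bidding vertices have two successors, the threshold exists and is one minus the value. It is proved there one class of specifications at a time. Reachability and safety are handled by value iteration. Parity is handled by nested fixed points, which are matched with the characterization of values by de Alfaro and Majumdar~\cite{AM04}. Mean payoff needs positional determinacy of SSGs, end components, potentials, and the bidding strategies of Avni, Henzinger, and Chonev~\cite{AHC19}. Discounted sum needs a Bellman operator on an infinite domain and the left-continuity of the value.

We give one proof for all five classes, and it needs none of these tools. The starting point is that a bid of $b$ for a successor $u$ is at least as good as a fair bet of $b$ \emph{against} $u$. If the token moves to $u$, the bidder pays at most $b$, and otherwise the bidder receives at least $b$.

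\begin{example}[One strategy for two games]
Suppose a bidding vertex leads to two sinks, a safe one and an unsafe one. Eve holds $0.6$ and bets $0.5$ against the safe sink. Afterwards, either she is safe or she holds $1.1$. In the bidding game the second outcome is impossible, because there is only one unit of money. In the SSG it has probability at most $0.6$, because fair bets preserve her expected capital. \qed
\end{example}

We therefore ask how much capital a player needs in order to guarantee, by fair bets, that \emph{either the player's specification holds or the capital exceeds $1$}. We call this amount the player's \emph{price}. As in the example, it bounds both the budget that the player needs in the bidding game and the player's probability of losing the SSG (Lemma~\ref{lem:transfer}). The theorem follows once we know that the two prices sum to at most $1$. We prove this for parity specifications whose colors may depend on the entire path so far (Lemma~\ref{lem:prices}). All five classes of specifications have this form.

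\subsection*{Related Work}

The relation between auctions and coin tosses is due to Richman and was developed for reachability by Lazarus et al.~\cite{LLPU96,LLPSU99}. Their bid, half the difference between the requirements at two successors, is the base case of our induction. Avni et al.~\cite{AHC19} treated parity and mean payoff when all vertices are bidding vertices, and Asadi et al.~\cite{AHKKM26} added control vertices and discounted sums. The model has since been extended to many players with bounded-horizon specifications~\cite{BGHKMN26}. We know of no earlier proof of the full theorem other than the one in~\cite{AHKKM26}.

Our ingredients come from outside the literature on bidding games. Bounding a probability by a gambler's capital goes back to Ville~\cite{Ville39} and underlies game-theoretic probability~\cite{SV01}. The closest earlier argument is Martin's proof of the determinacy of Blackwell games~\cite{Martin98}. Our betting game is a variant of his auxiliary game, and of the measure game derived from it~\cite{CFJSS19}. Martin applies Borel determinacy to one auxiliary game and then converts the winning strategies of its two players in different ways. We give each player a betting game and compare the two directly, which avoids both Borel determinacy and the second conversion.

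This comparison adapts the familiar induction on the colors of a parity game~\cite{Zielonka98}, in a form close to that of Le Roux~\cite{LeRoux18}. Stopping a game and paying out what one player could guarantee from there is a device from the work of Blackwell~\cite{Blackwell69} and Vervoort~\cite{Vervoort96} on concurrent games. Our colorings for the quantitative specifications are instances of the standard description of $G_\delta$ sets by infinitely many visits to a set of finite paths, also used in~\cite{Vervoort96}. Our contribution is to combine these ideas into a self-contained proof for bidding games.

\section{Generalized Bidding Games}\label{sec:model}

We recall the model of~\cite{AHKKM26}.

\begin{definition}[Simple generalized bidding games]
A \emph{game graph} $\G=(V,V_\eve,V_\adam,\VB,E)$ is a finite directed graph $(V,E)$ without dead ends, whose vertices are partitioned into Eve's \emph{control vertices} $V_\eve$, Adam's control vertices $V_\adam$, and the \emph{bidding vertices} $\VB$. A \emph{specification} $\varphi$ is a set of infinite paths. The pair $(\G,\varphi)$ is a \emph{simple generalized bidding game} (SGBG) if each bidding vertex has exactly two successors.
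\end{definition}

We write $\last(\rho)$ for the last vertex of a finite path $\rho$. The letters $P$ and $Q$ stand for a player in $\{\eve,\adam\}$ and that player's opponent. We set $\varphi_\eve=\varphi$ and let $\varphi_\adam$ be its complement.

\myparagraph{Semantics.}
The players hold non-negative budgets that sum to $1$. At a control vertex, the owner moves the token to a successor and no money changes hands. At a bidding vertex, the players simultaneously name a successor and a non-negative bid within their budget. The higher bidder pays that bid to the opponent, and the token goes to the successor named by the higher bidder. Ties go to Eve, although our proof works for any tie-breaking rule. A \emph{strategy} chooses a player's action as a function of the path so far and the player's current budget. Player $P$ \emph{wins} from a given vertex and budget if some strategy of $P$ produces a path in $\varphi_P$ against every strategy of $Q$.

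\myparagraph{Specifications.}
Given $T\subseteq V$, $C\colon V\to\mathbb N$, $R\colon V\to\mathbb R$, $r\in\mathbb R$, and $\lambda\in(0,1)$, a path $v^0v^1\ldots$ satisfies
\begin{itemize}
\item \emph{reachability} if some $v^i$ is in $T$, and \emph{safety} if every $v^i$ is in $T$;
\item \emph{parity} if the largest number occurring infinitely often in $C(v^0),C(v^1),\ldots$ is even;
\item \emph{mean payoff} if $\limsup_{n\to\infty}\frac1n\sum_{i<n}R(v^i)\ge r$;
\item \emph{discounted sum} if $\sum_{i\ge0}\lambda^iR(v^i)\ge r$.
\end{itemize}

\begin{definition}[Threshold budgets]
A number $\thresh_{\G,\varphi}(v)\in[0,1]$ is the \emph{threshold budget} at $v$ if, for every initial budget $B\in[0,1]$ of Eve, she wins from $v$ when $B>\thresh_{\G,\varphi}(v)$, and Adam wins from $v$ when $B<\thresh_{\G,\varphi}(v)$.
\end{definition}

\section{Bridging Bidding Games and Stochastic Games by Betting}

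\subsection{Preliminaries on Simple Stochastic Games}

For an SGBG $(\G,\varphi)$, the SSG $(\Gamma(\G),\varphi)$ is played on the same graph, without budgets. The owner moves at a control vertex, and a fair coin selects one of the two successors at a vertex of $\VB$. A strategy chooses moves as a function of the path so far. Strategies $\sigma_\eve,\sigma_\adam$ and an initial vertex $v$ determine a probability measure $\Pr_v^{\sigma_\eve,\sigma_\adam}$ on infinite paths. For measurable $\varphi$, the \emph{value} at $v$ is
\[
\val_{\Gamma(\G),\varphi}(v)=\sup_{\sigma_\eve}\,\inf_{\sigma_\adam}\ \Pr\nolimits_v^{\sigma_\eve,\sigma_\adam}(\varphi).
\]
The following is the main theorem of~\cite{AHKKM26}. Its proof occupies the rest of the paper.

\begin{theorem}[Structural equivalence of SGBGs and SSGs]\label{thm:main}
For every SGBG $(\G,\varphi)$ with a reachability, safety, parity, mean-payoff, or discounted-sum specification, and for every vertex $v$, the threshold budget exists and
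\[
\thresh_{\G,\varphi}(v)=1-\val_{\Gamma(\G),\varphi}(v).
\]
\end{theorem}

\subsection{Exchanging Bids with Bets}

Fix an SGBG $(\G,\varphi)$. For each player we define a turn-based game in which only that player has money.

\begin{definition}[Betting games]
A position in the \emph{betting game of $P$} is a pair $(\rho,x)$ of a finite path $\rho$ and a \emph{capital} $x\ge0$. If $x>1$, the game ends and $P$ wins. Otherwise, a move extends $\rho$ by a successor of $\last(\rho)$, as follows.
\begin{itemize}
\item At a control vertex, the owner picks the successor, and the capital is unchanged.
\item At a bidding vertex, $P$ first \emph{bets} an amount $b\in[0,x]$ \emph{against} a successor $u$. Then $Q$ picks the successor. The capital becomes $x-b$ if $Q$ picks $u$, and $x+b$ otherwise.
\end{itemize}
Player $P$ wins an infinite play if its whole path, including the starting path, is in $\varphi_P$. Strategies may depend on the entire play so far. The \emph{price} $t_P(\rho)$ is the infimum of all $x\ge0$ such that $P$ has a winning strategy from $(\rho,x)$.
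\end{definition}

Clearly $t_P(\rho)\in[0,1]$. Since surplus capital can be left unused, $P$ wins from $(\rho,x)$ for every $x>t_P(\rho)$.

\begin{lemma}[Transfer of betting strategies]\label{lem:transfer}
Let $\varphi$ be measurable, let $v\in V$, and let $x>t_P(v)$.
\begin{enumerate}
\item[(a)] If $x\le1$, then $P$ wins the bidding game from $v$ with budget $x$.
\item[(b)] In the SSG from $v$, player $P$ has a strategy under which $\varphi_P$ has probability at least $1-x$ against every strategy of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a winning strategy of $P$ in the betting game from $(v,x)$. Every decision of $Q$ in that game is recorded in the path. Hence the capital and the next decision of $P$ are functions of the path so far, and $P$ can keep track of them in the other two games. In both games, $P$ copies the moves of the betting strategy at control vertices.

(a) Whenever the betting strategy bets $b$ against $u$, player $P$ bids $b$ and names $u$. We claim that the budget of $P$ is always at least the capital, so that these bids are legal. This is true initially. If an auction sends the token to $u$, the capital falls by $b$ and the budget falls by at most $b$. If it sends the token to the other successor, then $Q$ has won the auction and paid at least $b$, while the capital rises by exactly $b$. This proves the claim. Budgets are at most $1$, so the capital never exceeds $1$. As the betting strategy is winning, the path is in $\varphi_P$.

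(b) Player $P$ treats the outcomes of the coin as the picks of $Q$. If the capital ever exceeds $1$, we freeze it and let $P$ play arbitrarily. Fix a strategy of $Q$, and let $X_n\ge0$ be the capital after $n$ moves. Each move either leaves the capital unchanged or changes it by $+b$ or $-b$ with equal probability. Hence $\mathbb E[X_n]=x$, and $\Pr(X_n>1)\le x$ by Markov's inequality. The events $\{X_n>1\}$ increase with $n$, so their union has probability at most $x$. Outside this union the path is in $\varphi_P$, again because the betting strategy is winning.
\end{proof}

\section{Qualitative Specifications}

\subsection{Path-Parity Specifications}

\begin{definition}[Path-parity specifications]
A \emph{coloring} is a map $c$ from the finite paths to a finite subset of $\mathbb N$. Its \emph{path-parity specification} consists of the paths $v^0v^1\ldots$ for which the largest color occurring infinitely often in $c(v^0),c(v^0v^1),c(v^0v^1v^2),\ldots$ is even.
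\end{definition}

Such a specification is measurable, being a Boolean combination of the events that a given color occurs infinitely often.

\begin{lemma}[Sum of the prices]\label{lem:prices}
If $\varphi$ is a path-parity specification, then $t_\eve(\rho)+t_\adam(\rho)\le1$ for every finite path $\rho$.
\end{lemma}

\begin{proof}
We prove the statement for betting games with \emph{exits}. These are given by a set $S$ of finite paths and two functions $z_\eve,z_\adam\colon S\to[0,1]$ with $z_\eve+z_\adam=1$. The betting game of each player $P$ gets one more rule: when a move produces a path $\rho'\in S$, the game ends, and $P$ wins if and only if the new capital exceeds $z_P(\rho')$. The starting path does not trigger an exit, even if it lies in $S$. Prices are defined as before, and the lemma is the case $S=\emptyset$. We use induction on the number of colors that occur on paths outside $S$.

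\myparagraph{Base case.}
If there are none, then every path is in $S$, and the games end after at most one move. Suppose $\last(\rho)$ is a control vertex, owned by $P$. With $u$ ranging over its successors,
\[
t_P(\rho)+t_Q(\rho)\le\min_u z_P(\rho u)+\max_u z_Q(\rho u)=1.
\]
Suppose instead that $\last(\rho)$ is a bidding vertex, and let $P$ be either player. Name the successors $u,u'$ so that $a=z_P(\rho u)$ is at most $a'=z_P(\rho u')$. With capital $x>(a+a')/2$, player $P$ can bet $b=(a'-a)/2$ against $u$. This wins, because $x-b>a$ and $x+b>a'$. Thus $t_P(\rho)\le\bigl(z_P(\rho u)+z_P(\rho u')\bigr)/2$, and these bounds for the two players sum to $1$.

\myparagraph{Inductive step.}
Let $d$ be the largest color outside $S$, and let $D$ be the set of paths outside $S$ with color $d$. Let $P$ be Eve if $d$ is even, and Adam otherwise. We call the given games, with prices $t_P$ and $t_Q$, the \emph{old} games. The \emph{new} games keep the old exits and also have every $\rho'\in D$ as an exit, with
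\[
z_Q(\rho')=t_Q(\rho'),\qquad z_P(\rho')=1-t_Q(\rho').
\]
Fewer colors occur outside $S\cup D$, so by induction the new prices satisfy $t'_P+t'_Q\le1$.

First, we have $t_Q\le t'_Q$. Indeed, $Q$ can follow a winning strategy of the new game in the old game. The rules agree until a move produces some $\rho'\in D$. If that happens, the capital exceeds $t_Q(\rho')$, and $Q$ switches to a winning strategy of the old game. Consequently,
\begin{equation}\label{eq:restart}
t'_P(\rho)\le1-t'_Q(\rho)\le1-t_Q(\rho)\qquad\text{for every finite path }\rho.
\end{equation}

It remains to show that $P$ wins the old game from $(\rho,x)$ whenever $x>1-t_Q(\rho)$. By~\eqref{eq:restart}, $P$ has a winning strategy in the new game from this position, and follows it. Whenever a move produces some $\rho'\in D$, the capital exceeds $z_P(\rho')=1-t_Q(\rho')$. So~\eqref{eq:restart} applies again, and $P$ \emph{restarts} with a winning strategy of the new game from the current position.

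If there are finitely many restarts, then from the last start onward the play is a winning play of the new game that takes no exit in $D$. It is therefore winning in the old game. If there are infinitely many restarts, then the play is infinite, no move produces a path in $S$, and infinitely many moves produce paths in $D$. The largest color occurring infinitely often is then $d$, so $P$ wins. Hence $t_P(\rho)\le1-t_Q(\rho)$.
\end{proof}

\begin{proposition}[Existence of path-parity thresholds and equivalence to SSGs]\label{prop:path-parity}
The conclusion of Theorem~\ref{thm:main} holds for every path-parity specification.
\end{proposition}

\begin{proof}
Write $\val=\val_{\Gamma(\G),\varphi}(v)$. Lemma~\ref{lem:transfer}(b) for Eve, Lemma~\ref{lem:transfer}(b) for Adam, and Lemma~\ref{lem:prices} give, in this order,
\[
1-t_\eve(v)\ \le\ \val\ \le\ t_\adam(v)\ \le\ 1-t_\eve(v).
\]
So $t_\eve(v)=1-\val$ and $t_\adam(v)=\val$. Let $B$ be Eve's budget. If $B>1-\val$, then her budget exceeds her price. If $B<1-\val$, then Adam's budget $1-B$ exceeds his price. In each case that player wins by Lemma~\ref{lem:transfer}(a).
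\end{proof}

To prove Theorem~\ref{thm:main}, it now suffices to exhibit a coloring for each of the five specifications.

\subsection{Reachability, Safety, and Parity Specifications}

For parity, take $c(\rho)=C(\last(\rho))$. For reachability, give $\rho$ color $2$ if it contains a vertex of $T$, and color $1$ otherwise. For safety, give $\rho$ color $2$ if all its vertices are in $T$, and color $1$ otherwise. In the last two cases, the colors along an infinite path are eventually constant, and the constant is $2$ exactly when the path satisfies the specification.

\section{Quantitative Specifications}

We again use the colors $1$ and $2$, so we must arrange that color $2$ occurs infinitely often exactly on the paths that satisfy the specification.

\subsection{Mean-Payoff Specifications}

Define $c(\rho)$ by induction on the length of $\rho=v^0\ldots v^{n-1}$. If exactly $k$ proper prefixes of $\rho$ have color $2$, let
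\[
c(\rho)=2\quad\Longleftrightarrow\quad\frac1n\sum_{i<n}R(v^i)\ge r-\frac1{k+1}.
\]
If an infinite path has infinitely many prefixes of color $2$, then the $j$-th of them has average reward at least $r-1/j$, so the limit superior of the averages is at least $r$. If it has only finitely many, say $k$, then all sufficiently long prefixes have average reward below $r-1/(k+1)$, so the limit superior is less than $r$.

\subsection{Discounted-Sum Specifications}

Let $M=\max_{v\in V}R(v)$. For $\rho=v^0\ldots v^{n-1}$, let
\[
U(\rho)=\sum_{i<n}\lambda^iR(v^i)+\sum_{i\ge n}\lambda^iM,
\]
and give $\rho$ color $2$ if and only if $U(\rho)\ge r$. Along an infinite path, $U$ is non-increasing and converges to the discounted sum. If that sum is at least $r$, then every prefix has color $2$. Otherwise only finitely many do.

\medskip
All five specifications are thus path-parity specifications, and Theorem~\ref{thm:main} follows from Proposition~\ref{prop:path-parity}. \qed

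\section{Conclusions and Future Directions}

We derived the equivalence of SGBGs and SSGs from two facts: a betting strategy can be played in both games, and the prices of the two players sum to at most $1$. The argument treats Eve and Adam alike, does not depend on tie-breaking, allows real rewards, and applies to every path-parity specification.

Two questions are left open by this approach. First, our strategies are built from prices and may use the whole history, so the proof gives no bound on memory. In particular, it does not settle the conjecture of~\cite{AHKKM26} that the current vertex and budget suffice for parity. Second, Lemma~\ref{lem:transfer} relies on the winning bid being paid to the opponent. It would be interesting to find a counterpart of the betting game for other payment rules.

\end{document}
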